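\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Miss}{Miss}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\CProj}{CProj}

\begin{document}

\title[Projections of fractal percolation at one scale]
{A one-scale proof of the Rams--Simon projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

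\begin{abstract}
Rams and Simon proved that, almost surely, if a planar Mandelbrot percolation has dimension greater than $1$, then all its orthogonal projections, radial projections and pinned distance sets contain intervals. We give a short proof under their original hypotheses, which also cover unequal retention probabilities. It rests on one inequality, at a fixed scale and in a fixed direction, which controls every small Lipschitz perturbation of a linear projection at once.
\end{abstract}

\maketitle

\section{Introduction}

Think of fractal percolation as a dust that is meant to stop light. We show that it can stop a thin beam even if each ray is allowed to bend slightly, in any way it likes. On a small scale every smooth curve bends only slightly, so this one fact accounts for shadows of every kind.

\medskip

The model is due to Mandelbrot \cite{M}. Cut the unit square into $M^2$ equal squares, keep each with probability $p$, and go on independently inside the squares that were kept. If $p>1/M$, the limit set $E$ is almost surely either empty or of dimension greater than $1$. In the second case Marstrand's theorem \cite{Ma} gives projections of positive length in almost all directions. Falconer and Grimmett \cite{FG} found intervals in the projections to the two axes. Rams and Simon \cite{RS} found intervals in \emph{all} orthogonal, radial and co-radial projections, and in \cite{RS2} they treated images under smooth functions with nonzero partial derivatives.

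The theorem of \cite{RS} was extended to higher dimensions by Simon and V\'ag\'o \cite{SV}, and an analogue for affine percolation was recently obtained by Kuure, Myllyoja and Py\"or\"al\"a \cite{KMP}. For equal probabilities, Peres and Rams \cite{PR} gave another proof for orthogonal projections, through the regularity of the projected natural measure. Shmerkin and Suomala \cite{SS} carried that approach to many other random measures and to algebraic curves.

The proofs in \cite{RS,PR,SS} have a common plan. At every scale one chooses a net in the family of curves, applies a concentration inequality at each point of the net, and passes from the net to the whole family. The errors are then summed over the scales. In \cite{RS} this is done three times: for one direction, for an interval of directions, and for nonlinear families.

\medskip

\textbf{The main point of this note} is that one scale and one direction are enough. We show that a constant bound $q<1$ for the probability of failure reproduces itself under a fixed magnification (Proposition \ref{prop:main}). The only probabilistic estimate is an elementary bound for the branching process along a single straight line. There are no nets of directions or centres, no Hoeffding inequality and no sum over scales. Since the scale is fixed, the argument tolerates all perturbations with a small Lipschitz constant, and so nonlinear projections need no further estimate. We use neither the lemmas of \cite{RS} nor the theorem of \cite{FG}.

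Several ingredients are borrowed. Condition A, with its two nested intervals, is from \cite{RS}. Weighing exponentially many positions against a growing branching process, and passing from positive to full probability by self-similarity, are ideas from \cite{FG}. Bounding a failure probability by a fixed-point induction on the depth goes back to the work on connectivity in \cite{CCD,DM}. The use of a set of positions which recurs with room to spare is akin to the recurrent compact sets of Moreira and Yoccoz \cite{MY}.

\medskip

\textbf{Plan of the note.} Section 2 states the results and Section 3 contains a zero-one law. The main argument is in Section 4. Sections 5 and 6.1 deduce the theorems on all directions and all centres. Section 6.2 is a supplement on which nothing else depends. It proves the auxiliary theorem of \cite{RS} on almost linear families, with a correction to one constant, and shows that a correction is needed.

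\section{Notation and results}

\subsection{Mandelbrot percolation}

Fix $M\ge2$ and probabilities $p_{i,j}\in[0,1]$, $0\le i,j<M$. Let $K=[0,1]^2$, and let $\cT_n$ be the family of closed $M$-adic subsquares of $K$ of side $M^{-n}$, the \emph{squares of level $n$}. For $Q\in\cT_n$ let $z_Q$ be its lower left corner, and put $\varphi_Q(z)=z_Q+M^{-n}z$.

Each square other than $K$ tosses an independent coin, which succeeds with probability $p_{i,j}$ if the square lies in column $i$ and row $j$ of its parent. A square is \emph{retained} if its coin and the coins of its ancestors all succeed; $K$ is always retained. We write $p_Q$ for the probability that $Q$ is retained, $\cE_n$ for the family of retained squares of level $n$, and $E_n$ for their union. The fractal percolation is $E=\bigcap_n E_n$. The coins of level at most $n$ generate a $\sigma$-algebra $\cF_n$.

As in \cite{RS}, we assume throughout that $\sum_{i,j}p_{i,j}>M$. By \cite{F,MW},
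\begin{equation}\label{eq:dim}
\dim_{\rm H}E=\frac{\log\sum_{i,j}p_{i,j}}{\log M}>1
\quad\text{almost surely on }\{E\neq\emptyset\}.
\end{equation}
This formula and L\'evy's zero-one law are the only results we quote.

\subsection{Projections}

Let $\proj_\alpha$ be the orthogonal projection whose fibres have direction $\alpha$. The directions not parallel to an axis form the set $\cD=(0,\pi/2)\cup(\pi/2,\pi)$. For $t\in\R^2$, the radial projection $\Proj_t(E)$ is the set of arguments of the vectors $z-t$, $z\in E\setminus\{t\}$. The co-radial projection $\CProj_t(E)$ is the set of Euclidean distances from $t$ to points of $E$. ``Contains an interval'' means ``has nonempty interior''. Lipschitz constants and norms of linear functionals refer to the maximum norm on $\R^2$, in which $K$ has diameter $1$.

\subsection{Results}

The next three statements are Theorems 2--4 of \cite{RS}. Condition $A(\alpha)$ is recalled in Section 4.2. All their hypotheses hold when every $p_{i,j}>1/M$ (Proposition \ref{prop:example}), and hence for equal probabilities whenever the dimension exceeds $1$.

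\begin{theorem}\label{thm:one}
Suppose that $\alpha\in\cD$ satisfies $A(\alpha)$. Almost surely on $\{E\ne\emptyset\}$, the set $\proj_\alpha(E)$ contains an interval.
\end{theorem}

\begin{theorem}\label{thm:all}
Suppose that $A(\alpha)$ holds for every $\alpha\in\cD$, and that all row sums and column sums of $(p_{i,j})$ exceed $1$. Almost surely on $\{E\ne\emptyset\}$, the set $\proj_\alpha(E)$ contains an interval for every direction $\alpha$.
\end{theorem}

\begin{theorem}\label{thm:radial}
Suppose that $A(\alpha)$ holds for every $\alpha\in\cD$. Almost surely on $\{E\ne\emptyset\}$, the sets $\Proj_t(E)$ and $\CProj_t(E)$ contain intervals for every $t\in\R^2$.
\end{theorem}

On the way we obtain the following, with a single null set for all functions.

\begin{theorem}\label{thm:smooth}
Almost surely $E$ has this property. Let $f$ be a real $C^1$ function on an open neighbourhood $U$ of a point $z\in E$. If $Df(z)\ne0$ and the direction $\alpha$ of its kernel satisfies $A(\alpha)$, then $f(E\cap U)$ contains an interval.
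\end{theorem}

\section{Statistical self-similarity}

The coins of the proper subsquares of $Q$, carried to $K$ by $\varphi_Q^{-1}$, define a percolation $E^Q=\bigcap_m E^Q_m$ with the original law. We call it \emph{the copy in $Q$}. The copies in the squares of level $n$ are independent of each other and of $\cF_n$, and
\begin{equation}\label{eq:self}
E_{n+m}=\bigcup_{Q\in\cE_n}\varphi_Q(E^Q_m),
\qquad
E=\bigcup_{Q\in\cE_n}\varphi_Q(E^Q).
\end{equation}

\begin{lemma}\label{lem:01}
Let $G$ be an event of positive probability. Call a square \emph{good} if it is retained and $G$ holds for the copy in it. Almost surely, every neighbourhood of every point of $E$ contains a good square.
\end{lemma}

\begin{proof}
Let $H$ be the event that some square is good. On $\{E_n\ne\emptyset\}$ we have $\PP(H\mid\cF_n)\ge\PP(G)$. By L\'evy's zero-one law $\PP(H\mid\cF_n)\to\mathbf 1_H$ almost surely, so $H$ holds almost surely on $\{E\neq\emptyset\}$. Applying this to each copy, we see that almost surely every retained $Q$ with $E^Q\ne\emptyset$ contains a good square. By \eqref{eq:self}, each point of $E$ lies in such a $Q$ of every level.
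\end{proof}

\section{Proof of Theorem \ref{thm:one}}

\subsection{Ideas}

Say that a thin tube leaks if some nearly straight curve running along it avoids $E$. Suppose that tubes of a certain width leak with probability at most $q$. Go down to squares of side $1/L$, and let $Z$ count the retained squares which the axis of our tube crosses well inside. Cut the tube into $2L$ thinner ones. Magnified inside any of the $Z$ squares, each of these fits in a tube of the original width, with room left for the bending. A leak requires that one of the thinner tubes leak in all $Z$ squares. Its probability is therefore at most
\[
\EE\min(1,2Lq^Z).
\]
For suitable $q$ and $L$ this is again at most $q$, which allows an induction.

\subsection{Condition A}

Let $\Pi$ be a nonzero linear functional whose kernel has direction $\alpha$. For $x\in\R$ and $Q\in\cT_n$ put
\[
x_Q=M^n\bigl(x-\Pi(z_Q)\bigr).
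\]
The magnification $\varphi_Q^{-1}$ takes the line $\{\Pi=x\}$ to the line $\{\Pi=x_Q\}$. In particular, $x_{\varphi_Q(R)}=(x_Q)_R$ for any squares $Q$ and $R$.

\begin{definition}
Condition $A(\alpha)$ holds if there are nonempty compact intervals $I_1\subset\operatorname{int}I_2$, $I_2\subset\operatorname{int}\Pi(K)$ and an integer $r\geq1$ such that
\begin{equation}\label{eq:A}
\sum_{Q\in\cT_r:\ x_Q\in I_1}p_Q\ \ge\ 2
\qquad\text{for all }x\in I_2 .
\end{equation}
\end{definition}

Multiplying $\Pi$ by a nonzero constant does not affect the condition, and we also say that $\Pi$ satisfies Condition A. It is Definition 5 of \cite{RS}, with the diagonal of $K$ used there identified with $\Pi(K)$ by means of $\Pi$.

\subsection{A single line}

Call a sequence $Z_0=1,Z_1,\dots,Z_k$ of nonnegative integer random variables, adapted to some filtration, a \emph{$b$-process} if the following holds. Given the past up to time $j$, the variable $Z_{j+1}$ is a sum of $Z_j$ independent variables, each with values in $[0,b]$ and with mean at least $2$.

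\begin{lemma}\label{lem:branch}
Let $b\ge2$, $C\ge1$ and $q=\exp(-1/(2b^2))$. For all $k\ge k_0(b,C)$, every $b$-process satisfies
\[
\EE\min\bigl(1,C^kq^{Z_k}\bigr)\le q .
\]
\end{lemma}

\begin{proof}
If $X$ is one of the summands and $0\le t\le b^{-2}$, then
\[
\EE e^{-tX}\le1-2t+t^2b^2/2\le e^{-3t/2}.
\]
Hence $\EE\exp(-b^{-2}(2/3)^jZ_j)$ does not increase with $j$. Comparing $j=k$ with $j=0$ gives $\EE q^{sZ_k}\le q^2$, where $s=2(2/3)^k$. For $k\geq2$ we have $s\le1$, and the usual fractional moment bound $\min(1,u)\le u^s$ gives
\[
\EE\min\bigl(1,C^kq^{Z_k}\bigr)\le C^{ks}q^2 .
\]
Finally, $C^{ks}\to1$ as $k\to\infty$.
\end{proof}

\subsection{The proof}

Let
\[
\cN(\Pi,\delta)=\{f:K\to\R\ :\ f(0)=0,\ \Lip(f-\Pi)\le\delta\}.
\]
For a function $f$ defined on $Q\in\cT_n$, put $f_Q=M^n(f\circ\varphi_Q-f(z_Q))$. This rescaling fixes $\Pi$ and preserves Lipschitz constants. Thus
\begin{equation}\label{eq:rescale}
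f-\Pi\text{ is $\delta$-Lipschitz on }Q
\quad\Longrightarrow\quad f_Q\in\cN(\Pi,\delta).
\end{equation}

\begin{proposition}\label{prop:main}
Suppose that $\Pi$ satisfies Condition A. There are $\delta>0$ and a nondegenerate interval $J$ such that, with positive probability, $f(E)\supset J$ for all $f\in\cN(\Pi,\delta)$.
\end{proposition}

\begin{proof}
\emph{1. The scale.} For $x\in I_2$ let $\cZ_0(x)=\{K\}$. Let $\cZ_{j+1}(x)$ consist of the squares $Q\in\cE_{(j+1)r}$ which lie in a member of $\cZ_j(x)$ and have $x_Q\in I_1$. By \eqref{eq:A}, the numbers $Z_j(x)=\#\cZ_j(x)$ form an $M^{2r}$-process. Lemma \ref{lem:branch} with $C=2M^r$ gives $q<1$ and $k\geq 1$ such that, for $n=kr$ and $L=M^n$,
\begin{equation}\label{eq:scale}
\EE\min\bigl(1,2Lq^{Z_k(x)}\bigr)\le q\qquad\text{for all }x\in I_2 .
\end{equation}
Choose $\eta>0$ so that the closed $\eta$-neighbourhoods of $I_1$ and $I_2$ lie in $I_2$ and $\Pi(K)$ respectively. Put
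\[
\rho=\frac{\eta}{2L},\qquad\delta=\frac{\rho}{4L},\qquad\cN=\cN(\Pi,\delta).
\]
Every $f\in\cN$ satisfies $|f-\Pi|\le\delta$ on $K$.

\smallskip
\emph{2. The claim.} Call a closed interval \emph{short} if it lies in $I_2$ and has length at most $\rho$. Let $\Miss_m(J)$ be the event that $J\not\subset f(E_m)$ for some $f\in\cN$. It depends on finitely many coins. We claim that, for $m=0,n,2n,\dots$,
\begin{equation}\label{eq:claim}
\PP(\Miss_m(J))\le q\qquad\text{for every short }J .
\end{equation}
This suffices, because the events $\Miss_m(J)$ increase with $m$, and $f(E)=\bigcap_mf(E_m)$ by compactness. For $m=0$ the event is empty: since $\delta\le\eta$, the intermediate value theorem gives $f(K)\supset I_2$.

\smallskip
\emph{3. The inductive step.} Assume \eqref{eq:claim} for $m$. Take a short $J$, fix $x\in J$, and cut $J$ into $2L$ equal closed pieces. For a piece $J'$ and a square $Q\in\cZ_k(x)$, consider the interval
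\[
J'_Q=\{y_Q+u\ :\ y\in J',\ |u|\le L\delta\}.
\]
Its length is at most $\rho/2+2L\delta=\rho$, and its points are within $L\rho+L\delta\le\eta$ of $x_Q\in I_1$. So it is short.

Suppose that $\Miss_m(J'_Q)$ does not occur for the copy in $Q$. Let $f\in\cN$ and $y\in J'$ be arbitrary. The number $L(y-f(z_Q))$ is within $L\delta$ of $y_Q$, so it lies in $J'_Q$. As $f_Q\in\cN$, this number equals $f_Q(w)$ for some $w\in E^Q_m$. In other words, $y=f(\varphi_Q(w))\in f(E_{n+m})$.

Consequently $\Miss_{n+m}(J)$ can occur only if, for some piece $J'$, the event $\Miss_m(J'_Q)$ occurs for the copy in every $Q\in\cZ_k(x)$. These copies are independent of each other and of $\cF_n$, so
\[
\PP\bigl(\Miss_{n+m}(J)\mid\cF_n\bigr)\le\min\bigl(1,2Lq^{Z_k(x)}\bigr).
\]
Taking expectations and using \eqref{eq:scale}, we get \eqref{eq:claim} for $n+m$.
\end{proof}

Theorem \ref{thm:one} follows by taking $f=\Pi$ and applying Lemma \ref{lem:01}.

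\subsection{Examples}

In the basic case Condition A can be checked by counting rows.

\begin{proposition}\label{prop:example}
If $p=\min_{i,j}p_{i,j}>1/M$, then $A(\alpha)$ holds for every $\alpha\in\cD$.
\end{proposition}

\begin{proof}
After a symmetry of the square we may take $\Pi(u,v)=au+(1-a)v$ with $0<a\le1/2$, so that $\Pi(K)=[0,1]$. Let $I_1=[\frac14,\frac34]$ and $I_2=[\frac18,\frac78]$. For $x\in I_2$, the line $\{\Pi=x\}$ passes through $(x,x)$. Its part with $|u-x|\le1/8$ lies in $K$ and covers an interval of heights of length at least $a/4$. It therefore crosses the horizontal midlines of at least $aM^r/4-1$ rows of level $r$.

Each crossing point has the form $\varphi_Q(u,\frac12)$, with $u\in[0,1]$ and $Q$ in the given row. For this square $x_Q=\frac12+a(u-\frac12)\in I_1$. So the sum in \eqref{eq:A} is at least $(aM^r/4-1)p^r$, which exceeds $2$ for large $r$.
\end{proof}

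\section{All directions at once, proofs of Theorems \ref{thm:smooth} and \ref{thm:all}}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Around each $\Pi$ satisfying Condition A take the open ball, in the space of linear functionals, whose radius $\delta(\Pi)$ is given by Proposition \ref{prop:main}. Countably many of these balls cover the set of all such functionals. Almost surely the conclusion of Lemma \ref{lem:01} holds for all the corresponding events of Proposition \ref{prop:main}. Fix such a realization.

Given $f$ and $z$, the functional $Df(z)$ lies in one of the chosen balls, say with centre $\Pi$. By continuity of $Df$, the function $f-\Pi$ is $\delta(\Pi)$-Lipschitz on a convex neighbourhood $V\subset U$ of $z$. Take a square $Q\subset V$ which is good for the event attached to $\Pi$. By \eqref{eq:rescale}, $f_Q(E^Q)$ contains an interval. So does its affine image $f(\varphi_Q(E^Q))\subset f(E\cap U)$.
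\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Theorem \ref{thm:smooth} covers all $\alpha\in\cD$. The two remaining directions were settled in \cite{FG}, but they also follow from Lemma \ref{lem:branch}. By symmetry it is enough to consider $\Pi(u,v)=u$.

Choose $r$ with $(\min_i\sum_jp_{i,j})^r\ge2$. Let $J\subset[0,1]$ be a closed $M$-adic interval of level $n=kr$. For $j\le k$, let $Z_j$ count the squares $Q\in\cE_{jr}$ with $\Pi(Q)\supset J$. This is an $M^r$-process. So we can fix $q<1$ and $k$, independent of $J$, such that $\EE\min(1,M^nq^{Z_k})\le q$.

Now $\PP(J\not\subset\Pi(E_m))\le q$ for all such $J$ and $m=0,n,2n,\dots$. This is trivial for $m=0$. To pass from $m$ to $n+m$, cut $J$ into its $M^n$ pieces of level $2n$. In each of the $Z_k$ squares above $J$, a piece is magnified to an $M$-adic interval of level $n$. Hence
\[
\PP\bigl(J\not\subset\Pi(E_{n+m})\bigr)\le\EE\min(1,M^nq^{Z_k})\le q .
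\]
Thus $\Pi(E)\supset J$ with positive probability, and Lemma \ref{lem:01} finishes the proof.
\end{proof}

\section{Nonlinear projections}

\subsection{Radial and co-radial projections}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Fix a nonempty realization for which \eqref{eq:dim} and Theorem \ref{thm:smooth} hold, and let $t\in\R^2$. As $\dim_{\rm H}E>1$, some $z\in E$ lies on neither the horizontal nor the vertical line through $t$. Near $z$, a branch of $w\mapsto\arg(w-t)$ and the distance from $t$ are smooth functions with nonzero derivatives. At $z$ the kernels of these derivatives are respectively parallel and perpendicular to $z-t$. Both directions are in $\cD$, so Theorem \ref{thm:smooth} applies.
\end{proof}

This completes the proofs of Theorems \ref{thm:one}--\ref{thm:smooth}.

\subsection{Supplement: almost linear projections}

Rams and Simon reach Theorem \ref{thm:radial} through certain families of Lipschitz maps. These maps need not be $C^1$, so we show separately that our induction covers them.

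Up to a reflection, the projections concerned are $\Pi_a(u,v)=au+(1-a)v$, $0<a<1$. Let $\Lambda$ be a set of parameters $a$ for which $\Pi_a$ satisfies Condition A with the same $I_1,I_2,r$. Let $\eta>0$ be such that the closed $\eta$-neighbourhood of $I_1$ lies in $I_2$. Diameters of sets of functions are taken in the supremum norm.

\begin{theorem}\label{thm:almost}
Let $a_t:K\to\Lambda$, $t\in T$, satisfy $\Lip(a_t)\le\eta M^{-r}/2$. Suppose that, for some $C$ and all $n\ge1$, the family $\{a_t\}$ can be covered by $C^n$ sets of diameter at most $M^{-n}$. Put $S_t(z)=\Pi_{a_t(z)}(z)$. Almost surely on $\{E\ne\emptyset\}$, the set $S_t(E)$ contains an interval for every $t\in T$.
\end{theorem}

Apart from the parametrization and numerical constants, this is Theorem 14 of \cite{RS} with a factor $M^{-r}$ inserted in the Lipschitz bound. Remark \ref{rem:constant} shows that the statement is false if this factor is simply omitted.

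\begin{proof}
Let $\mathcal G=\{S_t-y:t\in T,\ 0\le y\le2\}$. Define the \emph{position} of $g\in\mathcal G$ in $Q\in\cT_n$ to be $-M^ng(z_Q)$. For $g=S_t-y$ and $a=a_t(z_Q)$, the Lipschitz bound gives $|g_Q-\Pi_a|\le\eta M^{-r}/2$ on $K$. So if $g$ has position $x$ in $Q$, and $R\in\cT_r$, then its position in $\varphi_Q(R)$ is within $\eta/2$ of $M^r(x-\Pi_a(z_R))$.

Let $I'$ be the closed $\eta/2$-neighbourhood of $I_1$. Start from a retained square in which $g$ has position in $I_2$, and at every $r$-th level keep the retained descendants in which its position is in $I'$. By \eqref{eq:A} their numbers $Z_j(g)$ form an $M^{2r}$-process. Let $q$ be the constant of Lemma \ref{lem:branch}.

Call $\Gamma\subset\mathcal G$ a \emph{tube through} $Q\in\cT_n$ if it has diameter at most $\eta M^{-2n}/2$ and all its members have position in $I_2$ in $Q$. Say that it \emph{fails at stage $j$} if some $g\in\Gamma$ has position outside $I_2$ in every retained subsquare of $Q$ of level $2^jn$. We claim that, given that $Q$ is retained, this has probability at most $q$, whenever $n=kr$ with $k\ge k_0$.

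Failure at stage $0$ is impossible. For the inductive step, fix $g_0\in\Gamma$ and cut $\Gamma$ into at most $C_1^k$ parts of diameter at most $\eta M^{-4n}/2$. By the covering hypothesis, $C_1$ can be chosen independent of $k$ and $\Gamma$. Each part is a tube through each of the $Z_k(g_0)$ squares of level $2n$. So failure at stage $j+1$ has probability at most $\EE\min(1,C_1^kq^{Z_k(g_0)})\le q$, provided that $k\geq k_0(M^{2r},C_1)$. This proves the claim.

By Fatou's lemma, with probability at least $1-q$ there are infinitely many stages at which the tube does not fail. In that case, by compactness, every $g\in\Gamma$ has a zero in $\varphi_Q(E^Q)$.

Finally, fix $x\in I_1$ and put $\varepsilon_n=\eta M^{-2n}/8$. Cut $\{S_t\}$ into at most $C_2^n$ classes of diameter at most $\varepsilon_n$. For each class and each $Q\in\cE_n$, the functions
\[
S_t-S_t(z_Q)-M^{-n}x-u\qquad(S_t\text{ in the class},\ |u|\le\varepsilon_n)
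\]
form a tube through $Q$. If they all have zeros in $\varphi_Q(E^Q)$, then $S_t(E)$ contains an interval for every $S_t$ in the class. Given $\cF_n$, the event that some class has no such $Q$ has probability at most $C_2^nq^{\#\cE_n}$. By \eqref{eq:dim}, almost surely on $\{E\neq\emptyset\}$ we have $\#\cE_n\ge M^n$ for large $n$. As $\sum_nC_2^nq^{M^n}<\infty$, the Borel--Cantelli lemma along $n=kr$ completes the proof.
\end{proof}

\begin{remark}\label{rem:constant}
No Lipschitz bound depending only on $I_1$ and $I_2$ suffices. Take $M=3$, $p_{i,0}=p_{i,2}=0.9$ and $p_{i,1}=0.1$ for all $i$. Let $\Lambda=[\varepsilon,3\varepsilon]$, where $0<\varepsilon\le1/6$.

For $a\in\Lambda$, the interval of heights in the proof of Proposition \ref{prop:example} contains a triadic interval of some level $\ell=\ell(\varepsilon)$. The sum in \eqref{eq:A} is then at least $0.1^\ell\cdot1.9^{\,r-\ell}$. So Condition A holds on $\Lambda$ with $I_1=[\frac14,\frac34]$, $I_2=[\frac18,\frac78]$ and some $r=r(\varepsilon)$.

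The function $a(u,v)=\varepsilon/\max(u-v,\frac13)$ maps $K$ to $\Lambda$ and has Lipschitz constant $O(\varepsilon)$. On the square $[\frac23,1]\times[0,\frac13]$, the map $S(z)=\Pi_{a(z)}(z)$ equals $v+\varepsilon$. With positive probability $E$ is a nonempty subset of this square, and then $S(E)$ is a translate of the projection of $E$ to the vertical axis.

That projection almost surely contains no interval. Indeed, if the ternary expansion of a height ends in $111\ldots$, then the horizontal line at this height meets on average $O(0.3^n)$ retained squares of level $n$. It therefore misses $E$ almost surely, and such heights form a countable dense set.

This does not affect the application in \cite{RS} to radial and co-radial projections, where the Lipschitz constant can be made arbitrarily small with $r$ fixed.
\end{remark}

\end{document}
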